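\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mf g}
\newcommand{\fk}{\mf k}
\newcommand{\fa}{\mf a}
\newcommand{\fn}{\mf n}
\newcommand{\fu}{\mf u}
\newcommand{\fv}{\mf v}
\newcommand{\fq}{\mf q}
\newcommand{\fp}{\mf p}
\newcommand{\fs}{\mf s}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\oa}{{\bar 0}}
\newcommand{\G}{\Gamma_\zeta}
\newcommand{\I}{\mathsf I}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
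\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[The Backelin functor for arbitrary Lie superalgebras]{Whittaker modules and the Backelin functor for arbitrary finite-dimensional Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be any finite-dimensional complex Lie superalgebra with a triangular decomposition, and let $\zeta$ be any character of $\fn^+_\oa$. We prove that the Backelin functor $\G$ takes every simple highest weight module to a semisimple module. The image is simple or zero if the Cartan subalgebra is even and $\zeta$ is a character of $\fn^+$. No reductivity, Levi or integrality hypothesis is made. For an arbitrary Lie algebra we determine which simple modules survive and which simple Whittaker modules $L(\la,\zeta)$ are reached. We deduce a multiplicity formula for standard Whittaker modules, in which the Levi subalgebra may be non-reductive and the ambient Lie superalgebra may be infinite dimensional.
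\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Description of Results}

\subsection{Background and motivation}
Whittaker modules over reductive Lie algebras were studied by Kostant \cite{Ko}, McDowell \cite{Mc} and Mili\v{c}i\'c--Soergel \cite{MS}. Backelin \cite{B} found the composition factors of the standard Whittaker modules by means of an exact functor $\G$ on the category $\mc O$. The essential property of $\G$ is that it takes a simple module to a simple module or to zero.

Chen \cite{Ch} extended this to Lie superalgebras of type I. Chen and Cheng \cite[Theorem 1]{CC1} proved it for quasi-reductive Lie superalgebras with an even Cartan subalgebra, provided that the roots in the support of $\zeta$ generate a purely even Levi subalgebra. For basic classical Lie superalgebras they later removed the Levi hypothesis on strongly typical blocks and on certain cosets of the weight lattice, among them the integral one \cite{CC2}. In \cite{CC3} they treated the multiplicity problem for $\mf q(n)$, and indicated how to adapt their method to basic classical Lie superalgebras.

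In all of this work the even part is reductive. Beyond that case, Batra and Mazorchuk \cite{BM} constructed simple Whittaker modules inside completions of highest weight modules. There are classifications for the Schr\"odinger algebra \cite{ZC} and for Takiff algebras with non-singular $\zeta$ \cite{Xi}. Chakraborty, Shen and Shu \cite{CSS} recently defined a Backelin functor for $W(n)$ and computed it on simple modules for $n=2$.

The goal of this paper is to treat all finite-dimensional Lie superalgebras and all characters. In particular, both $\zeta$ and the highest weight may be non-zero on the nilpotent radical of the even part.

\subsection{Setup}\label{ss:setup}
Let $\g$ be a finite-dimensional complex Lie superalgebra, and put $\fk:=\g_\oa$. Fix a Cartan subalgebra $\mf t$ of a Levi factor of $\fk$ and a Cartan subalgebra $\fa\supseteq\mf t$ of $\fk$. Then $\fa$ is nilpotent and $\fa=\mf t\oplus(\fa\cap\rad\fk)$. Weights are elements of $\Lambda:=(\fa/[\fa,\fa])^*$, and weight spaces are always generalized ones. Let $\Phi$ be the set of non-zero weights of $\g$. An element of $\fa$ on which every root has non-zero real part gives a triangular decomposition
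\[
\g=\fn^-\oplus\mf h\oplus\fn^+,\qquad \mf h_\oa=\fa .
\]
We write $\fn:=\fn^+_\oa$ and $\ov\fn:=\fn^-_\oa$.

Let $\mc O$ be the category of $\g$-modules of finite length that are locally finite over $\mf h+\fn^+$ and semisimple over $\mf t$. Its simple objects are the simple highest weight modules. Fix a character $\zeta$ of $\fn$, with kernel $I_\zeta\subset U(\fn)$. The \emph{Backelin functor} is given by
\[
\G(M):=\{m\in\ov M\mid I_\zeta^km=0\text{ for }k\gg0\},\qquad \ov M:=\prod_{\mu\in\Lambda}M_\mu .
\]

Some statements use the following condition. It holds for all Lie algebras, and also in the setting of \cite{CC1}.
\begin{itemize}
\item[(E)] $\mf h$ is purely even, and $\zeta$ extends to a character of $\fn^+$.
\end{itemize}
Under (E), the simple objects of $\mc O$ are, up to parity, the modules $L(\la)$ with $\la\in\Lambda$. The module $\Coind_{\mf h+\fn^-}^\g\C_\la\cong U(\fn^+)^*$ contains a unique line on which $\fn^+$ acts by $\zeta$. Let $L(\la,\zeta)$ be the submodule generated by this line; cf.\ \cite{BM}. By Engel's theorem each non-zero submodule of $L(\la,\zeta)$ contains the line, so $L(\la,\zeta)$ is simple. Multiplicities are counted up to parity.

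\subsection{Anti-dominant weights}\label{ss:anti}
Let $\fu:=[\fk,\rad\fk]$ and $\fu^+:=\fu\cap\fn$. The ideal $\fu$ acts nilpotently on every finite-dimensional $\fk$-module, and $\fk/\fu$ is reductive. Extend $\la\in\Lambda$ and $\zeta$ by zero to linear forms on $\fk=\ov\fn\oplus\fa\oplus\fn$, and put
\[
\chi:=\la|_\fu,\qquad \eta:=(\la+\zeta)|_\fu,\qquad \Lambda_\chi:=\{\mu\in\Lambda\mid \mu|_\fu=\chi\}.
\]
For $\mf x\subseteq\fk$ and $f\in\fu^*$, let $\mf x^f:=\{x\in\mf x\mid f([x,\fu])=0\}$. The Lie algebra
\[
\fs:=\fk^\chi/(\fu^\chi\cap\ker\chi)
\]
is reductive (Lemma \ref{lem:orbit}), and it inherits a triangular decomposition. Let $\rho_\fs$ be the half-sum of its positive roots. Writing $|E|$ for the sum of the weights of $E$ with multiplicities, we set
\[
\rho_\chi:=\rho_\fs+|\fn/\fn^\chi|-\tfrac12|\fu^+/(\fu^+)^\chi| .
\]

We call $\chi$ \emph{compatible} with $\zeta$ if $g\eta=\chi$ for some $g\in\exp\ov\fn$. In this case $g$ can be chosen so that $g^{-1}\fn^\chi\subseteq\fn+\fu$, and then
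\[
\zeta_\chi(x):=(\la+\zeta)(g^{-1}x),\qquad x\in\fn^\chi,
\]
defines a character of the positive nilradical of $\fs$ (Lemma \ref{lem:pol}). Let $\Pi_{\chi,\zeta}$ be the set of simple roots of $\fs$ on whose root spaces $\zeta_\chi$ is non-zero. Let $W_{\chi,\zeta}$ be the corresponding Weyl group, acting by $w\cdot\mu=w(\mu+\rho_\chi)-\rho_\chi$. We say that $\la$ is \emph{$\zeta$-anti-dominant} if $\chi$ is compatible with $\zeta$ and
\[
\langle\la+\rho_\chi,\alpha^\vee\rangle\notin\Z_{>0}\quad\text{for all positive roots $\alpha$ of $\fs$ in }\Z\Pi_{\chi,\zeta}.
\]
If $\fk$ is reductive, then $\fu=0$ and this is the usual notion.

\subsection{Main results}

\begin{thm}\label{thm:A}
Let $\g$ and $\zeta$ be arbitrary, and let $L\in\mc O$ be simple of highest weight $\la$.
\begin{itemize}
\item[(i)] $\G(L)$ is semisimple of finite length. It is non-zero if and only if some $\fk$-composition factor of $L$ has a $\zeta$-anti-dominant highest weight.
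\item[(ii)] If \emph{(E)} holds, then $\G(L(\la))$ is either $L(\la,\zeta)$ or zero.
\item[(iii)] Without \emph{(E)}, the module $\G(L)$ is still simple or zero if $\chi$ is compatible with $\zeta$ and $\Z\Phi\cap\C\Pi_{\chi,\zeta}=\Z\Pi_{\chi,\zeta}$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:B}
Let $\g$ be any finite-dimensional Lie algebra, and let $\la,\mu\in\Lambda_\chi$.
\begin{itemize}
\item[(i)] $\G(L(\la))$ is $L(\la,\zeta)$ if $\la$ is $\zeta$-anti-dominant, and zero otherwise.
\item[(ii)] If $\la$ and $\mu$ are $\zeta$-anti-dominant, then $L(\la,\zeta)\cong L(\mu,\zeta)$ if and only if $\mu\in W_{\chi,\zeta}\cdot\la$.
\item[(iii)] $L(\la,\zeta)\cong\G(L(\nu))$ for some $\nu\in\Lambda$ if and only if $\chi$ is compatible with $\zeta$. One can then take $\nu\in\Lambda_\chi$.
\end{itemize}
\end{thm}

To obtain multiplicities, we let $\g$ play the role of a Levi subalgebra. Let $\wt\g=\bigoplus_c\wt\g_c$ be a Lie superalgebra which is the sum of finite-dimensional eigenspaces of $\ad H$, for an even element $H$, and suppose that $\wt\g_0=\g$. Assume that non-zero eigenvalues have non-zero real parts, and that each strip $|\Real c|\le r$ contains finitely many eigenvalues.

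For a $\g$-module $X$ on which $H$ is a scalar, let $\wt M(X)$ be the module induced from $\bigoplus_{\Real c\ge0}\wt\g_c$. Let $\wt L(X)$ be its quotient by the largest submodule that meets $X$ trivially. Under (E) we put
\[
\wt L(\nu):=\wt L(L(\nu)),\qquad \wt M(\la,\zeta):=\wt M(L(\la,\zeta)),\qquad \wt L(\la,\zeta):=\wt L(L(\la,\zeta)).
\]
The $\wt M(\la,\zeta)$ are the \emph{standard Whittaker modules}. We apply $\G$ to $\wt\g$-modules one $H$-eigenspace at a time.

\begin{thm}\label{thm:C}
Let $V\in\mc O$, with $H$ acting by a scalar. Then
\[
\G(\wt M(V))\cong\wt M(\G V),\qquad \G(\wt L(V))\cong\wt L(\G V).
\]
Suppose that \emph{(E)} holds and that $\G(V)\cong L(\la,\zeta)$. Then every composition factor of $\wt M(\la,\zeta)$ is of the form $\wt L(\mu,\zeta)$, and
\begin{equation}\label{eq:mult}
[\wt M(\la,\zeta):\wt L(\mu,\zeta)]=\sum_{\nu:\ \G(L(\nu))\cong L(\mu,\zeta)}[\wt M(V):\wt L(\nu)].
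\end{equation}
\end{thm}

Suppose that $\g$ is a Lie algebra. By Theorem \ref{thm:B}, formula \eqref{eq:mult} applies, with $V$ simple, to every standard Whittaker module for which $\chi$ is compatible with $\zeta$. It suffices to consider $\zeta$-anti-dominant $\mu\in\Lambda_\chi$, and the sum then runs over the $\zeta$-anti-dominant weights in $W_{\chi,\zeta}\cdot\mu$.

If $\g$ is reductive and $\zeta$ is non-singular, one may take $V$, and hence $\wt M(V)$, to be a Verma module. For quasi-reductive $\wt\g$ this case is \cite[Theorem 1]{CC1}. The sum has one term for integral $\mu$. For non-integral $\mu$ the summation is necessary, already for $\mf{sl}(2)$.

Two limitations cannot be removed. In Theorem \ref{thm:A}(i), ``semisimple'' cannot be replaced by ``simple or zero'' (Example \ref{ex:osp}). For incompatible $\chi$, even the completed Verma module may contain no Whittaker vector (Example \ref{ex:takiff}). We do not compute the multiplicities of $\wt M(\la,\zeta)$ for such $\chi$. Nor do we make the index set in \eqref{eq:mult} explicit when $\g$ has odd elements.

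\subsection{Organization}
Section \ref{s:pre} collects preliminaries. In Section \ref{s:nil} we show that $\G(M)$ is built from a single simple module over the nilpotent Lie algebra $\fn+\fu$, and that this module can be exchanged for any other simple module with the same annihilator. In Section \ref{s:red} we construct one polarization that serves both for $\mc O$ and for Whittaker modules. The exchange then turns $\G$ into the Backelin functor of $\fs$ (Proposition \ref{prop:key}), and Theorems \ref{thm:A} and \ref{thm:B} follow in Section \ref{s:proof}. Section \ref{s:par} contains the proof of Theorem \ref{thm:C} and the examples.

Several tools are borrowed. The use of bimodules follows \cite{BG,MS}. Splitting off a Weyl algebra goes back to du Cloux \cite{dC}, and Lemma \ref{lem:single} is modelled on results of Benoist \cite{Be}. The passage to $\fs$ is Mackey's method, in the form given to it by Blattner and Duflo \cite{Di,Du}. For the category $\mc O$ of truncated current algebras, a related reduction was carried out by Chaffe and Topley \cite{CT}.

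\section{Preliminaries}\label{s:pre}

\subsection{Torsion functors}
Let $\mf m$ be a nilpotent Lie algebra and $I$ an ideal of $U(\mf m)$. For a module $X$, let $X[I]$ be the subspace killed by $I$, and put $\tau_I(X):=\bigcup_kX[I^k]$. We call $X$ \emph{$I$-torsion} if $\tau_I(X)=X$. This property is closed under extensions. If $X[I]$ is finite dimensional, then so is each $X[I^k]$. When $I$ is the kernel of a character $\psi$, we write $\tau_{\mf m,\psi}$ and speak of $(\mf m,\psi)$-torsion. A module is $(\mf m,\psi)$-torsion as soon as $x-\psi(x)$ is locally nilpotent for all $x$ in a spanning set of $\mf m$.

Every ideal of $U(\mf m)$ has the Artin--Rees property \cite[Sections 4.2 and 14.3]{MR}. We use two standard consequences.
\begin{itemize}
\item[(T1)] Essential extensions of $I$-torsion modules are $I$-torsion. Hence $\tau_I$ preserves injectives, and $I$-torsion modules are $\tau_I$-acyclic.
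\item[(T2)] The functor $Y\mapsto\tau_I(Y^*)=\bigcup_k(Y/YI^k)^*$ is exact on finitely generated right modules. Dualizing a free resolution shows that such $Y^*$ are $\tau_I$-acyclic.
\end{itemize}
If $\mf m\subseteq\fk$ acts nilpotently on $\g$, then $\tau_I$ is an endofunctor on $\g$-modules. Restriction to a subalgebra preserves injectives, so the functors $R^i\tau_I$ commute with restriction to subalgebras containing $\mf m$.

\subsection{The category $\mc O$}
\begin{lem}\label{lem:O}
Let $M\in\mc O$. The right module $M':=\bigoplus_\mu M_\mu^*$ is finitely generated over $U(\fn)$, and $M$ has finite length over $\fk$. Tensoring with a finite-dimensional module preserves $\mc O$. The functor $\G$ is exact, and it commutes with such tensor products and with restriction to $\fk$.
\end{lem}
\begin{proof}
For simple $M$, the PBW theorem shows that $M$ is finitely generated over $U(\ov\fn)$ and $M'$ over $U(\fn)$. Both properties pass to extensions and to tensor products with finite-dimensional modules. Together they give both chain conditions for $\fk$-submodules. Exactness follows from (T2), since $\ov M=(M')^*$. Finally, $\fn$ acts nilpotently on a finite-dimensional module $E$, so $\tau_{\fn,\zeta}(E\otimes\ov M)=E\otimes\tau_{\fn,\zeta}(\ov M)$.
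\end{proof}

In particular, each $\ov M[I_\zeta^k]$ is finite dimensional. If $N\subseteq M$ is a $\fk$-submodule and $E\subseteq U(\g)$ is a finite-dimensional $\ad\fk$-submodule, then
\begin{equation}\label{eq:gen}
\G(EN)=E\,\G(N).
\end{equation}

Let $\mc O_\chi\subseteq\mc O$ consist of the modules with weights in $\Lambda_\chi$. Weights of finite-dimensional modules vanish on $\fa\cap\fu$, so each simple module lies in some $\mc O_\chi$. The groups $\widehat\Lambda:=\Hom_\Z(\Lambda,\C^\times)$ and $\exp\ov\fn$ act on $\g$ by automorphisms, and they act compatibly on $\ov M$.

\subsection{Reductive Lie algebras}\label{ss:red}
In this subsection $\g$ is a reductive Lie algebra. Let $\Pi$ be the set of simple roots in the support of $\zeta$, and $\mf l$ the corresponding Levi subalgebra. The following results hold for arbitrary weights.
\begin{itemize}
\item[(R1)] $\G(L(\la))$ is simple if $\la$ is anti-dominant for $\mf l$, and zero otherwise \cite[Proposition 6.9]{B}. Every simple $(\fn,\zeta)$-torsion module arises in this way, and two of these simple modules are isomorphic exactly when the weights are dot-conjugate under the Weyl group of $\mf l$ \cite{Mc,MS}. If $\mf l=\g$, then $\G$ takes the Verma module of highest weight $\la$ to $L(\la,\zeta)$ \cite{B}.
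\item[(R2)] Let $\mf l=\g$, and let $P$ be the anti-dominant indecomposable projective in a block of the BGG category. On this block, $M\mapsto\ov M[I_\zeta]$ is isomorphic to $\Hom(P,-)$ \cite[Section 5]{B}. The center of $U(\g)$ maps onto $\End(P)$ \cite[Endomorphismensatz]{So}.
\end{itemize}
Let $Z\subseteq\widehat\Lambda$ be the subgroup of characters that are trivial on $\Z\Pi$.

\begin{lem}\label{lem:red}
Let $N$ be a $\g$-module of finite length, locally finite over $\fa+\fn$. Suppose that $\fa$ is spanned by the center of $\g$ and by elements acting semisimply on $N$. Let $X\ne0$ be a submodule of $\G(N)$, and assume one of the following.
\begin{itemize}
\item[(a)] $X$ is $Z$-stable.
\item[(b)] Weights of $N$ that are congruent modulo $\C\Pi$ are congruent modulo $\Z\Pi$.
\end{itemize}
Then $0\ne\G(N_1)\subseteq X$ for some submodule $N_1\subseteq N$.
\end{lem}
\begin{proof}
Write $N=\bigoplus_cN_c$, with $c\in\Lambda/\Z\Pi$. Each $N_c$ has finite length over $\mf l$. The group $Z$ acts on the spaces $\ov{N_c}$ by distinct characters, and it preserves the finite-dimensional spaces $\ov N[I_\zeta^k]$. Hence $\G(N)=\bigoplus_c\G^{\mf l}(N_c)$, where $\G^{\mf l}$ is the Backelin functor of $\mf l$. In case (b) the center of $\mf l$ also separates these summands. In either case $X$ meets some summand.

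Choose $0\ne w\in X\cap\ov{N_c}[I_\zeta]$ which is an eigenvector for the center of $U(\mf l)$. Then $w$ lies in the completion of an $\mf l$-submodule of $N_c$ that belongs to a single block of the BGG category. By (R2), $w$ corresponds to a map $\phi:P\to N_c$. Its image $N_2$ satisfies $\Hom(P,N_2)=\phi\End(P)=\C\phi$. So $N_2$ has exactly one anti-dominant composition factor, and $\G^{\mf l}(N_2)$ is simple. It contains $w$, and so it lies in $X$.

Put $N_1:=U(\g)N_2$. Each $(N_1)_{c'}$ equals $EN_2$ for some finite-dimensional $\ad\mf l$-submodule $E\subseteq U(\g)$. As in \eqref{eq:gen}, we get $\G(N_1)=U(\g)\G^{\mf l}(N_2)\subseteq X$.
\end{proof}

\section{Modules over Nilpotent Lie Algebras}\label{s:nil}

\subsection{Weyl algebras}\label{ss:weyl}
Let $\fq$ be a nilpotent Lie algebra and $Q=\exp\fq$. We recall some facts from \cite[Section 4.7 and Chapter 6]{Di}. The Dixmier map $\xi\mapsto P_\xi$ induces a bijection from $\fq^*/Q$ onto the primitive spectrum of $U(\fq)$, compatible with automorphisms. It is a homeomorphism \cite{Co}. Each $U(\fq)/P_\xi$ is a Weyl algebra. For any polarization $\fp$ at $\xi$, the module $S_\fp:=\Ind_\fp^\fq\C_\xi$ is simple with annihilator $P_\xi$. For an ideal $\fq_1$ of $\fq$,
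\begin{equation}\label{eq:res}
P_\xi\cap U(\fq_1)=\bigcap_{f\in Q\xi}P_{f|_{\fq_1}}.
\end{equation}

Fix $\xi$, and put $P:=P_\xi$ and $A:=U(\fq)/P$. Weyl generators $x_i,y_i$ of $A$ are normalized by $[y_i,x_j]=\delta_{ij}$. By Kashiwara's lemma, an $A$-module on which the $y_i$ are locally nilpotent equals $\C[x]\otimes\bigcap_i\ker y_i$.

Say that a module is \emph{built from} $Y$ if it has a well-ordered exhaustive filtration with all factors isomorphic to $Y$. On an $A$-bimodule built from $A$, the operators $\ad x_i$ and $\ad y_i$ are locally nilpotent. By Kashiwara's lemma such a bimodule equals $A\otimes V$, where $V$ is its space of central elements. We also note the following.
\begin{itemize}
\item[($*$)] A $(U(\fq),A)$-bimodule on which $\ad\fq$ is locally nilpotent is built from $A$.
\end{itemize}
Indeed, each non-zero quotient contains a non-zero $\ad\fq$-invariant, and this generates a copy of the simple algebra $A$.

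Given a polarization $\fp$, we choose the generators as Kirillov does, so that $S_\fp=A/\sum_iAy_i$. For this, realize $S_\fp$ as the space of distributions supported at the base point of the affine space $Q/\exp\fp$, and let the $y_i$ be exponential coordinates. This embeds $A$ in the algebra of polynomial differential operators, on which $\ad\fq$ is locally nilpotent. By ($*$) and $\End_A(S_\fp)=\C$, the embedding is onto. If $\fq$ and $\fp$ are graded and $\xi$ has degree zero, then the generators can be taken homogeneous, and the degrees of the $x_i$ are those of $\fq/\fp$.

\begin{lem}\label{lem:split}
There are compatible algebra isomorphisms $U(\fq)/P^k\cong A\otimes C_k$, for $k\ge1$, where each $C_k$ is a finite-dimensional local algebra.
\end{lem}
\begin{proof}
By ($*$), the bimodule $P^k/P^{k+1}$ is a finite direct sum of copies of $A$. The Hochschild cohomology group $H^2(A,A)$ vanishes \cite{Sr}. So the identity of $A$ lifts successively to algebra maps $A\to U(\fq)/P^k$. The resulting $A$-bimodule $U(\fq)/P^k$ is built from $A$, and therefore equals $A\otimes C_k$, where $C_k$ is the centralizer of $A$. The kernel of $C_k\to C_1=\C$ is nilpotent and finite dimensional.
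\end{proof}

We fix such isomorphisms. They make every $P$-torsion module into an $A$-module, functorially. We say that a module is \emph{of type $Y$} if it is $P$-torsion and is a direct sum of copies of $Y$ over $A$. For simple $Y$, this property passes to submodules and quotients.

\subsection{Exchange of simple modules}
Assume now that $\fq\subseteq\fk$ acts nilpotently on $\g$. Let $\mc B$ be the category of $(U(\g),A)$-bimodules on which $\ad\fq$ is locally nilpotent. By ($*$), each $B\in\mc B$ is $P$-torsion on the left and has the form $A\otimes V$ as an $A$-bimodule. For an $A$-module $Y$ and a $\g$-module $X$, let $\mc L(Y,X)\in\mc B$ be the part of $\Hom_\C(Y,X)$ on which $\ad\fq$ is locally nilpotent.

\begin{lem}\label{lem:exch}
Suppose that $\End_A(Y)=\C$. Then $B\mapsto B\otimes_AY$ is an exact equivalence from $\mc B$ to the category of $\g$-modules of type $Y$, with inverse $\mc L(Y,-)$.
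\end{lem}
\begin{proof}
The two functors are adjoint. If $B=A\otimes V$, then $B\otimes_AY=Y\otimes V$. So the first functor is exact and takes values in modules of type $Y$.

Let $X=Y\otimes V$ be of type $Y$, so that $\Hom_A(Y,X)=V$. The bimodule $\mc L(Y,X)$ is generated by its $A$-central elements, and hence lies in $A\otimes V\subseteq\Hom_\C(Y,X)$. Conversely, $V$ is a union of modules over the local algebras $C_k$. So $A\otimes V$ is built from $A$ as a $(U(\fq),A)$-bimodule, and it lies in $\mc L(Y,X)$. Thus $\mc L(Y,X)=A\otimes V$, and both adjunction maps are bijective.
\end{proof}

Let $H^i_y$ denote local cohomology with respect to the ideal of $\C[y]$ generated by the $y_j$. For an $A$-module $Y$, each $H^i_y(Y)$ is a direct sum of copies of $S_\fp$.

\begin{lem}\label{lem:loc}
A module is $(\fp,\xi)$-torsion if and only if it is of type $S_\fp$. For $B\in\mc B$ and any $A$-module $Y$, there are natural isomorphisms of $\g$-modules
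\[
R^i\tau_{\fp,\xi}(B\otimes_AY)\cong B\otimes_AH_y^i(Y).
\]
\end{lem}
\begin{proof}
By Frobenius reciprocity, a $\fq$-module is $(\fp,\xi)$-torsion exactly when it is built from $S_\fp$. By Kashiwara's lemma, this means that it is of type $S_\fp$. It follows from Lemma \ref{lem:split} that $\tau_{\fp,\xi}=H^0_y$ on $P$-torsion modules.

By (T1), a $P$-torsion $\fq$-module has a resolution by injective $P$-torsion modules $J$. Each $J[P^k]$ is injective over $A\otimes C_k$, hence over $A$. Since $A$ is Noetherian, $J$ is injective over $A$, and so over $\C[y]$. Therefore $R^i\tau_{\fp,\xi}=H^i_y$ on $P$-torsion modules.

Now let $Y\to J^\bullet$ be an injective resolution over $A$. The terms of $B\otimes_AJ^\bullet$ are injective over $A$, so they form a resolution of $B\otimes_AY$ by $\tau_{\fp,\xi}$-acyclic $\g$-modules. Applying $\tau_{\fp,\xi}$ gives the complex $B\otimes_AH^0_y(J^\bullet)$.
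\end{proof}

For $B=A$ this is the canonical comparison of derived functors, so it respects automorphisms of $(\fq,\fp,\xi)$.

\begin{lem}\label{lem:single}
Let $\psi$ be a character of a subalgebra $\mf m\subseteq\fq$, and put $\Omega:=\{f\in Q\xi\mid f|_{\mf m}=\psi\}$. If $\Omega$ is empty, then every $(\mf m,\psi)$-torsion $A$-module is zero. If $\Omega$ is a single $\exp\mf m$-orbit, then all such modules are direct sums of copies of one simple module. The same holds for right modules.
\end{lem}
\begin{proof}
We use induction on $\dim\fq$. The case $\mf m=\fq$ is clear. Otherwise write $\fq=\fq_1\oplus\C x$, with $\fq_1$ an ideal containing $\mf m$. Let $R$ be the image of $U(\fq_1)$ in $A$. Every non-zero ideal in a quotient of $U(\fq_1)$ meets the center non-trivially, so a quotient with center $\C$ is simple.

Suppose that $R$ has center $\C$. By \eqref{eq:res}, $Q\xi$ restricts to a single orbit in $\fq_1^*$, and $R$ is the Weyl algebra of that orbit. The derivation $\ad x$ of $R$ is inner, so $R=A$. The induction hypothesis applies.

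Otherwise $\ad x$ is a non-zero locally nilpotent derivation of the center of $R$, with kernel $\C$. So there is a central $t\in R$ with $[x,t]=1$. Then $R=R'\otimes\C[t]$ and $A=R'\otimes\C\langle t,x\rangle$, where $R'$ is the centralizer of $x$ in $R$. The center of $R'$ is $\C$. Hence the algebras $R/(t-c)$, $c\in\C$, are the primitive quotients of $R$. They are permuted transitively by $\exp\C x$, so their orbits partition the restriction of $Q\xi$ to $\fq_1$. If $\Omega$ is empty, none of these orbits contains an extension of $\psi$. If not, exactly one does, say for $c=c_0$, and these extensions form a single $\exp\mf m$-orbit.

Let $X$ be an $(\mf m,\psi)$-torsion $A$-module, and $X_1$ a finitely generated $R$-submodule. By induction, $t-c$ is bijective on $X_1$ for all $c\ne c_0$. By generic freeness \cite[Section 2.6]{Di}, $X_1$ is a torsion $\C[t]$-module. Thus $X=0$ if $\Omega$ is empty. Otherwise $t-c_0$ is locally nilpotent on $X$, so $X=\C[x]\otimes\ker(t-c_0)$. Now apply the induction hypothesis to $\ker(t-c_0)$. The proof for right modules is the same.
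\end{proof}

\subsection{Completions of modules in $\mc O$}
From now on,
\[
\fq:=\fn+\fu=\fv\oplus\fn,\qquad \fv:=\fu\cap(\fa+\ov\fn),\qquad \xi:=(\la+\zeta)|_\fq .
\]
The form $\xi$ depends only on $\chi$ and $\zeta$. It restricts to the character $\chi$ of $\fv$ and to the character $\zeta$ of $\fn$.

\begin{prop}\label{prop:compl}
There is a simple $A$-module $S$ such that $\G(M)$ is of type $S$ for all $M\in\mc O_\chi$. If $\g=\fk$, then $L(\la,\zeta)$ is also of type $S$. For each polarization $\fp$ of $\fq$ at $\xi$, there are natural isomorphisms of $\g$-modules
\[
R^i\tau_{\fp,\xi}(\ov M)\cong\big(\mc L(S,\G M)\otimes_AS_\fp\big)\otimes D^i ,
\]
where the vector spaces $D^i$ depend only on $\fk$, $\chi$, $\zeta$ and $\fp$.
\end{prop}
\begin{proof}
The set $\exp\fv\exp\fn$ is open in $Q$. It is also closed, being an orbit of a unipotent group, so it equals $Q$. Suppose that $f,f'\in\fq^*$ are conjugate, with $f|_\fn=\zeta$ and $f'|_\fv=\chi|_\fv$. Write $f'=vnf$ with $v\in\exp\fv$ and $n\in\exp\fn$. Then $nf=v^{-1}f'$ satisfies both conditions, so it equals $\xi$. Thus $Q\xi$ is the only orbit that contains both an extension of $\zeta$ and an extension of $\chi|_\fv$. Moreover, the single orbit case of Lemma \ref{lem:single} applies to both $(\fn,\zeta)$ and $(\fv,\chi)$.

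The module $\mc C:=\Coind_\fv^\fq\C_\chi\cong U(\fn)^*$ has $\mc C[I_\zeta]=\C w$. So $S:=U(\fq)w$ is simple and is essential in $\tau_{\fn,\zeta}(\mc C)$. Evaluation at $1$ is a non-zero $\fv$-eigenvector $\epsilon\in S^*$. Lemma \ref{lem:single}, applied to $S$ and to $S^-:=\epsilon U(\fq)$, now shows that the annihilator of $S$ is $P=P_\xi$. By (T1), $\tau_{\fn,\zeta}(\mc C)$ is $P$-torsion.

For $\mu\in\Lambda_\chi$, the $\fk$-module $\Coind_{\fa+\ov\fn}^\fk\C_\mu$ restricts to $\mc C$, and it contains the completion of the simple $\fk$-module of highest weight $\mu$. Hence $\G(M)$ is $P$-torsion, and so is $L(\la,\zeta)$ if $\g=\fk$. For either of these modules $X$, the layers $X[P^{k+1}]/X[P^k]$ are $(\fn,\zeta)$-torsion $A$-modules. So $X$ is $(\fn,\zeta)$-torsion also for its $A$-module structure, and it is of type $S$ by Lemma \ref{lem:single}.

Since $S=U(\fv)w$, the $\fv$-eigenspace of $S^*$ for $\chi$ is $\C\epsilon$. So $S^-$ is simple by Lemma \ref{lem:single}. Put $\widehat S:=(S^-)^*$. It contains $S$, and $\dim\widehat S[I_\zeta]=1$ because $S^-=\epsilon U(\fn)$. Hence $\tau_{\fn,\zeta}(\widehat S)=S$.

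Let $I\subset U(\fv)$ be the kernel of $\chi$. As $I^k$ is finitely generated and $S^-[I^k]$ is finite dimensional, we have $\widehat S^*[I^k]=(S^-[I^k])^{**}=S^-[I^k]$. So the transpose of any endomorphism of $\widehat S$ preserves $S^-$. Therefore $\End_A(\widehat S)=\C$.

The right module $M'$ is finitely generated over $U(\fq)$ and is $(\fv,\chi)$-torsion. As above, Lemma \ref{lem:single} shows that $M'/M'P^k$ is a finite direct sum of copies of $S^-$ over $A$. The maps between these quotients split over $A$. So $\tau_P(\ov M)=\bigcup_k(M'/M'P^k)^*$ is of type $\widehat S$. By Lemma \ref{lem:exch},
\[
\tau_P(\ov M)=B\otimes_A\widehat S,\qquad B:=\mc L(\widehat S,\tau_P\ov M).
\]
Since $B$ is built from $A$, the $(\fn,\zeta)$-torsion part of this module is $B\otimes_AS$. Hence $\G(M)=B\otimes_AS$ and $B\cong\mc L(S,\G M)$.

Finally, $\tau_{\fp,\xi}=\tau_{\fp,\xi}\circ\tau_P$. By (T1) and (T2), the inclusion $\tau_P(\ov M)\subseteq\ov M$ induces an isomorphism on each $R^i\tau_{\fp,\xi}$. Apply Lemma \ref{lem:loc}, and write $H^i_y(\widehat S)=S_\fp\otimes D^i$.
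\end{proof}

\section{Reduction to the Reductive Lie Algebra $\fs$}\label{s:red}

\subsection{The orbit of $\chi$}
Let $T$ be the image of $\widehat\Lambda$ in $\operatorname{Aut}(\fk)$. It is an algebraic torus, and one of its one-parameter subgroups contracts $\eta$ to $\chi$. Let $K$ be the Zariski closure of the group generated by $T$ and $\exp\ad\fk$. Define $K_0$ in the same way, with $\fa$ in place of $\fk$. Then $K_0$ fixes $\chi$ and preserves the root spaces, and $\operatorname{Lie}K=\operatorname{Lie}K_0+\ad\fk$.

\begin{lem}\label{lem:orbit}
\begin{itemize}
\item[(1)] The orbit $K\chi\subseteq\fu^*$ is closed.
\item[(2)] $\chi$ is compatible with $\zeta$ if and only if $\eta\in K\chi$.
\item[(3)] The Lie algebra $\fs$ is reductive, and the image of $\fa$ is a Cartan subalgebra.
\end{itemize}
\end{lem}
\begin{proof}
The group $K_0\exp\ad\fq$ is the identity component of the stabilizer of a Borel subalgebra of $\fk/\fu$, so it is parabolic in $K$. Its orbit through $\chi$ is $Q\chi$, which is closed. This proves (1).

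Let $\fv^\perp\subseteq\fu^*$ be the annihilator of $\fv$. The tangent space of $K\chi$ at $\chi$ is $\fn\chi+\ov\fn\chi$, and it meets $\fv^\perp$ in $\ov\fn\chi$. So $K\chi\cap(\chi+\fv^\perp)$ agrees near $\chi$ with its smooth $T$-stable subvariety $(\exp\ov\fn)\chi$. Since $\eta\in\chi+\fv^\perp$, contracting $\eta$ to $\chi$ proves (2).

The subalgebra $\fk^\chi/\fu^\chi$ of $\fk/\fu$ contains the image of $\fa$. Let $\alpha$ be one of its roots, and let $SL_2\to K$ be the corresponding homomorphism coming from the Levi factor. Put $U:=\exp\fu$. The Borel subgroup of $SL_2$ with root $\alpha$ preserves the closed set $U\chi$. Let $Y$ be the closure of $SL_2U\chi$. If $Y\ne U\chi$, the ideal of $U\chi$ in $\C[Y]$ contains a $U$-invariant function $\phi\ne0$. The function $s\mapsto\phi(s\chi)$ on $SL_2$ descends to $\mathbb P^1$, so it is identically zero. This forces $\phi=0$, a contradiction. Hence $SL_2$ preserves $U\chi$, and $-\alpha$ is also a root.

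Thus $\fk^\chi/\fu^\chi$ is reductive. The algebra $\fs$ is a central extension of it. The image of $\fa$ in $\fs$ is abelian and contains the radical of $\fs$. This gives (3).
\end{proof}

\subsection{A common polarization}
Choose a complete flag in $\fu$ that is stable under the solvable algebra $\fa+\fq$. Let $\fp_0$ be the associated Vergne polarization of $\fu$ at $\chi$ \cite[Section 1.12]{Di}. It contains $\fu^\chi$ and is stable under $\fa+\fq^\chi$. Put
\[
\fp:=\fp_0+\fq^\chi=\fp_0+\fn^\chi .
\]

\begin{lem}\label{lem:pol}
Let $\chi$ be compatible with $\zeta$. There is $g\in\exp\ov\fn$ with $g\eta=\chi$ and $g\fq^\eta=\fq^\chi$. For such $g$, the subalgebra $g^{-1}\fp$ is a polarization of $\fq$ at $\xi$. In particular, $\psi:=(g\xi)|_\fp$ is a character of $\fp$ which equals $\chi$ on $\fp_0$ and $\zeta_\chi$ on $\fn^\chi$.
\end{lem}
\begin{proof}
Put $\ov{\mf b}:=\fa+\ov\fn$. We have $\eta([\ov{\mf b},\fv])=0$, $\eta([\fn,\fu^+])=0$ and $\fu=\fv\oplus\fu^+$. Hence
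\[
\fk^\eta=\ov{\mf b}^{\,\eta}\oplus\fn^\eta,\qquad \fq^\eta=\fv^\eta\oplus\fn^\eta .
\]
If $g\eta=\chi$, it follows that $\fk^\chi=\ov{\mf b}^{\,\chi}\oplus g\fn^\eta$. The images of $g\fn$ and $\ov{\mf b}$ in $\fk/\fu$ meet trivially. So the image of $g\fn^\eta$ in $\fk^\chi/\fu^\chi$ is a subalgebra of nilpotent elements, complementary to the negative Borel subalgebra. It is therefore the nilradical of an opposite Borel subalgebra. After multiplying $g$ by an element of $\exp\ov\fn^{\,\chi}$, we may assume that it is the image of $\fn^\chi$. Then $g\fq^\eta=\fq^\chi$.

The decomposition of $\fq^\eta$ gives $\xi([\fq^\eta,\fq^\eta])=0$. Also $\chi([\fp,\fp_0])=0$. So $\fp\subseteq g\fq$ is isotropic for $g\xi$. Let $x\in g\fq$ be orthogonal to $\fp$. The form $\chi([x,\cdot])$ on $\fu$ vanishes on $\fu^\chi$, so it equals $\chi([u,\cdot])$ for some $u\in\fu$. Then $x-u\in g\fq^\eta=\fq^\chi$. Moreover $u$ is orthogonal to $\fp_0$, so $u\in\fp_0$. Thus $x\in\fp$.
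\end{proof}

We fix such a $g$. Taking $\zeta=0$ and $g=1$ shows that $\fp$ itself is a polarization of $\fq$ at $\la|_\fq$.

\subsection{Induction from $\fs$}
Let $A_0:=U(\fu)/P_\chi$. Let $S_{\fp_0}$ be the simple $\fu$-module induced from $(\fp_0,\chi)$, with generator $v_0$. The next lemma is due to Duflo \cite{Du}; see also \cite[Section 10.1]{Di}. We include a proof because the normalization matters.

\begin{lem}\label{lem:theta}
There is a weight-preserving Lie algebra map $\theta:\fk^\chi\to A_0$ such that $\ad\theta(x)=\ad x$ on $A_0$, and
\[
\theta(u)=u-\chi(u)\ \ (u\in\fu^\chi),\qquad \theta(h)v_0=\tfrac12|\fu/\fp_0|(h)\,v_0\ \ (h\in\fa),\qquad \theta(\fn^\chi)v_0=0 .
\]
\end{lem}
\begin{proof}
Derivations of $A_0$ are inner. So the condition $\ad\theta(x)=\ad x$ determines a homogeneous element $\theta(x)$ when $x$ has non-zero weight, and it determines $\theta(h)$ up to a scalar for $h\in\fa$. If $x\in\fa+\fn^\chi$, then $\theta(x)$ preserves the $\fp_0$-eigenline $\C v_0$. This gives the third formula and lets us impose the second. The first formula follows.

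The scalar $c(x,y):=[\theta x,\theta y]-\theta[x,y]$ vanishes if the weights of $x,y$ have non-zero sum, if $x,y\in\fa$, or if $y\in\fu^\chi$. By Mostow's theorem, $\fk^\chi$ has a $T$-stable Levi factor. It remains to show that $c(e,f)=0$ for the $\mf{sl}(2)$-triple $(e,h,f)$ of a root of this factor. The corresponding Weyl element $s$ acts on $A_0$, normalizes $T$, and negates $[\theta e,\theta f]$. It suffices to show that $s$ negates $\theta(h)$.

Take the homogeneous generators of Section \ref{ss:weyl}, with $x_i$ of weight $\gamma_i\neq0$. Then
\[
\theta(h)=\tfrac12\textstyle\sum_i\gamma_i(h)(x_iy_i+y_ix_i).
\]
The right side is the same for all homogeneous Weyl generators of non-zero weights. Indeed, it always induces $\ad h$, so it is determined up to a scalar. Replacing some pairs $(x_i,y_i)$ by $(y_i,-x_i)$ does not change it, so we may assume that all $\gamma_i$ are negative. Up to shift, $\C[x]$ is then the unique simple graded $A_0$-module with weights bounded above. Its character determines the $\gamma_i$, and the right side acts on its top vector by $\frac12\sum_i\gamma_i(h)$. This fixes the scalar. Using the generators $s(x_i),s(y_i)$ now gives $\theta(h)=-s\theta(h)$.
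\end{proof}

Let $I_0\subset U(\fp_0)$ be the kernel of $\chi$. For a $\fk$-module $X$, put
\[
X^\circ:=X[I_0]=\Hom_\fu(S_{\fp_0},X).
\]
This is an $\fs$-module, with $x\in\fk^\chi$ acting by $\phi\mapsto x\phi-\phi\,\theta(x)$. The subalgebra $\fu^\chi$ acts by $\chi$, and below we consider only $\fs$-modules $N$ with this property. The functor $X\mapsto X^\circ$ has the exact left adjoint
\[
\I(N):=\Ind_{\fk^\chi+\fu}^{\fk}(S_{\fp_0}\otimes N),
\]
where $\fu$ acts on the first factor and $x\in\fk^\chi$ acts by $\theta(x)\otimes1+1\otimes x$.

If $\chi$ is compatible with $\zeta$ and $Y$ is the sum of its weight spaces, we put $\Gamma'(Y):=\tau_{\fp,\psi}(\ov Y)$. Each homogeneous $x\in\fk^\chi$ acts on $Y^\circ$ through a homogeneous element of $U(\fk)$, and $\fn^\chi$ acts by its original action. Hence
\begin{equation}\label{eq:circ}
\Gamma'(Y)^\circ=\Gamma_{\zeta_\chi}(Y^\circ).
\end{equation}

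\begin{lem}\label{lem:ind}
\begin{itemize}
\item[(1)] $\I(N)^\circ=N$, and every submodule $X\subseteq\I(N)$ equals $\I(X^\circ)$. Consequently, $\I(Y^\circ)\to Y$ is injective for every $\fk$-module $Y$.
\item[(2)] If $N$ is the sum of its weight spaces, then $\Gamma'(\I N)=\I(\Gamma_{\zeta_\chi}N)$.
\end{itemize}
\end{lem}
\begin{proof}
The stabilizer of $P_\chi$ in $\fk$ is that of the orbit $(\exp\fu)\chi$, namely $\fk^\chi+\fu$. By Lemma \ref{lem:theta}, this is also the stabilizer of $S_{\fp_0}$. Blattner's lemma \cite[Section 5.3]{Di} then says that every non-zero $\fu$-submodule of $\I(N)$ meets $S_{\fp_0}\otimes N$. So $\I(N)^\circ=N$. For a submodule $X$, the quotient $X/\I(X^\circ)\subseteq\I(N/X^\circ)$ is $I_0$-torsion and meets $N/X^\circ$ trivially. Hence it is zero. This proves (1).

A PBW basis gives $\I(N)=\mc V\otimes N$, with $\fu$ acting on the graded space $\mc V$ alone. By (1), $\mc V[I_0]$ is one dimensional, so each $\mc V[I_0^k]$ is finite dimensional. Therefore $\ov{\I(N)}[I_0^k]=\mc V[I_0^k]\otimes\ov N$. So the natural map $\I(\ov N)\to\ov{\I(N)}$ is an isomorphism onto the $I_0$-torsion part, which contains $\Gamma'(\I N)$. Now (2) follows from (1) and \eqref{eq:circ}.
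\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{s:proof}

\subsection{The functor $F$}
Put $d:=\dim\fn/(\fn\cap\fp)$, and let $F(M):=R^d\tau_{I_0}(M)$ for $M\in\mc O_\chi$. For any module $Y$,
\[
R^i\tau_{I_0}(Y)=\varinjlim_k\mc E^i_k(Y),\qquad \mc E_k^i(Y):=\Ext^i_{\fp_0}(U(\fp_0)/I_0^k,Y).
\]
The space $\mc E_k^i(Y)$ is the cohomology of a Chevalley--Eilenberg complex. Its terms are tensor products of $Y$ with finite-dimensional $(\fa+\fn^\chi)$-modules, and its differential preserves weights. So $R^i\tau_{I_0}(M)$ is the sum of its weight spaces, $\mf t$ acts on it semisimply, and $\fn^\chi$ acts locally nilpotently. For any $\Lambda$-graded $Y$ we also obtain
\begin{equation}\label{eq:ext}
\mc E^i_k(\ov Y)=\ov{\mc E^i_k(Y)}.
\end{equation}
For $\la\in\Lambda_\chi$, put $\la^\natural:=\la+\rho_\chi-\rho_\fs$.

\begin{prop}\label{prop:F}
Let $M\in\mc O_\chi$.
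\begin{itemize}
\item[(1)] $R^i\tau_{I_0}(M)=0$ for $i\ne d$. The functor $F$ is exact, and it induces a bijection between the submodules of $M$ and those of $F(M)$.
\item[(2)] If $\g=\fk$, then $F(L(\la))\cong\I(L_\fs(\la^\natural))$.
\item[(3)] $R^i\tau_{I_0}(\ov M)=0$ for $i<d$, and $R^d\tau_{I_0}(\ov M)\cong\tau_{I_0}(\ov{F(M)})$ as $\g$-modules.
\end{itemize}
\end{prop}
\begin{proof}
We use Section \ref{s:nil} with $\zeta=0$, so that $\xi=\la|_\fq$. Since $\fp_0$ is an ideal of $\fp$, (T1) gives a spectral sequence
\begin{equation}\label{eq:ss}
R^a\tau_{\fp,\varphi}\circ R^b\tau_{I_0}\Rightarrow R^{a+b}\tau_{\fp,\varphi}
\end{equation}
for every character $\varphi$ of $\fp$ extending $\chi|_{\fp_0}$. Each $R^b\tau_{I_0}(M)$ is $(\fp,\xi)$-torsion, so $R^b\tau_{I_0}(M)=R^b\tau_{\fp,\xi}(M)$. The module $M\subseteq\Gamma_0(M)$ is of type $S$. By Lemmas \ref{lem:exch} and \ref{lem:loc},
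\[
R^b\tau_{I_0}(M)\cong\mc L(S,M)\otimes_AH_y^b(S).
\]

Here $S=U(\fq)v_\la$, where $v_\la$ is the highest weight vector of a simple $\fk$-module. The weights $\gamma_i$ of the $x_i$ are those of $\fq/\fp$. They are non-zero, and exactly $d$ of them are positive. The generators of positive weight kill $v_\la$. So $S$ is the polynomial module in the $y_i$ with $\gamma_i>0$ and the $x_i$ with $\gamma_i<0$. Hence $H^b_y(S)=0$ for $b\ne d$, and $H^d_y(S)\cong S_\fp$. Lemma \ref{lem:exch} now gives (1).

The $\fp$-eigenvector of $H^d_y(S)\subseteq F(L(\la))$ is the class of $\prod_{\gamma_i>0}y_i^{-1}v_\la$. It is a highest weight vector of the $\fs$-module $F(L(\la))^\circ$. By Lemma \ref{lem:theta}, its weight for $\fs$ is
\[
\la+|\fn/(\fn\cap\fp)|-\tfrac12|\fu/\fp_0| .
\]
Put $a:=|(\fp_0\cap\fn)/(\fu^+)^\chi|$ and $b:=|\fu^+/(\fp_0\cap\fn)|$. Then $|\fn/(\fn\cap\fp)|=|\fn/\fn^\chi|-a$. Since $\fu/\fp_0$ is dual to $\fp_0/\fu^\chi$, we have $|\fu/\fp_0|=b-a$. So the weight is $\la+|\fn/\fn^\chi|-\frac12(a+b)=\la^\natural$. As $F(L(\la))$ is simple, Lemma \ref{lem:ind}(1) gives (2).

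By (T1), there is a spectral sequence $\mc E^a_k\circ R^b\tau_{I_0}\Rightarrow\mc E_k^{a+b}$. So $\mc E^i_k(M)=0$ for $i<d$, and $\mc E_k^d(M)=F(M)[I_0^k]$. By \eqref{eq:ext}, $R^i\tau_{I_0}(\ov M)=0$ for $i<d$. The same spectral sequence then gives
\begin{equation}\label{eq:layer}
R^d\tau_{I_0}(\ov M)[I_0^k]=\mc E^d_k(\ov M)=\ov{F(M)}[I_0^k].
\end{equation}

It remains to see that these identifications are $\g$-linear. Let $M\to J^\bullet$ be an injective resolution in the category of $\Lambda$-graded $\g$-modules. Completion is exact, and it is right adjoint to the exact functor $X\mapsto X\otimes\C[\Lambda]$. So $\ov{J^\bullet}$ is an injective resolution of $\ov M$. By \eqref{eq:ext}, the $J^i$ are $\tau_{I_0}$-acyclic. The inclusion $\tau_{I_0}(\ov{J^\bullet})\subseteq\ov{\tau_{I_0}(J^\bullet)}$ gives a $\g$-linear map $R^d\tau_{I_0}(\ov M)\to\ov{F(M)}$, and this map induces \eqref{eq:layer}.
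\end{proof}

\subsection{Comparison of Backelin functors}
Let $\chi$ be compatible with $\zeta$, and let $S$ be as in Proposition \ref{prop:compl}. For a $\g$-module $X$ of type $S$, let $\Psi(X)$ be the module $\mc L(S,X)\otimes_AS_{g^{-1}\fp}$, with $x\in\g$ acting as $g^{-1}x$. By Lemmas \ref{lem:exch}, \ref{lem:loc} and \ref{lem:pol}, $\Psi$ is an equivalence from $\g$-modules of type $S$ to $(\fp,\psi)$-torsion $\g$-modules. Both categories are closed under subquotients.

\begin{prop}\label{prop:key}
For $M\in\mc O_\chi$ there is a natural isomorphism of $\g$-modules
\[
\Psi(\G M)\cong\Gamma'(FM),
\]
compatible with restriction to $\fk$. If $\g=\fk$, then
\begin{equation}\label{eq:simple}
\Psi(\G L(\la))\cong\I\big(\Gamma_{\zeta_\chi}L_\fs(\la^\natural)\big).
\end{equation}
\end{prop}
\begin{proof}
The action of $g$ identifies $\ov M$ with its twist by $g$. So Proposition \ref{prop:compl}, applied to $g^{-1}\fp$, gives
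\[
R^d\tau_{\fp,\psi}(\ov M)\cong\Psi(\G M)\otimes D^d .
\]
By \eqref{eq:ss} and Proposition \ref{prop:F}(3), the left side is $\tau_{\fp,\psi}(\ov{FM})=\Gamma'(FM)$. Every map used here is natural and commutes with restriction to $\fk$.

To find $D^d$, take $\g=\fk$. By Proposition \ref{prop:F}(2) and Lemma \ref{lem:ind}(2), $\Gamma'(FL(\la))$ is the right side of \eqref{eq:simple}. Subtracting a large multiple of $\rho_\fs$ from $\la$ makes $\la^\natural$ anti-dominant and does not change $\chi$. For such $\la$ this module is simple, by (R1) and Lemma \ref{lem:ind}(1). Hence $\dim D^d=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
We first show that $\G(L(\la))\ne0$ forces $\chi$ to be compatible with $\zeta$. The ideal $J:=\bigcap_{f\in K\chi}P_f$ of $U(\fu)$ is graded and $\ad\fk$-stable. By Proposition \ref{prop:compl} for $\zeta=0$ and \eqref{eq:res}, it kills the highest weight vector of $L(\la)$. So it kills $L(\la)$ and $\ov{L(\la)}$. If $\G(L(\la))\ne0$, this module contains $S$, and so $J\subseteq P_\xi\cap U(\fu)\subseteq P_\eta$. Since the Dixmier map is a homeomorphism, $\eta$ lies in the closure of $K\chi$. By Lemma \ref{lem:orbit}, $\chi$ is compatible with $\zeta$.

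Now let $\chi$ be compatible with $\zeta$. By \eqref{eq:simple}, Lemma \ref{lem:ind}(1) and (R1), $\G(L(\la))$ is simple if $\la$ is $\zeta$-anti-dominant, and zero otherwise. In the first case it contains the eigenline of $\Coind_{\fa+\ov\fn}^\fk\C_\la$, so it equals $L(\la,\zeta)$. This proves (i). The same three results give (ii).

For (iii), suppose first that $\chi$ is compatible with $\zeta$. Then $X:=\Psi(L(\la,\zeta))$ is a simple $(\fp,\psi)$-torsion module. By Lemma \ref{lem:ind}(1), $X=\I(X^\circ)$, and $X^\circ$ is a simple $\fs$-module which is torsion for $\zeta_\chi$. By (R1), $X^\circ\cong\Gamma_{\zeta_\chi}L_\fs(\nu^\natural)$ for some $\nu\in\Lambda_\chi$. So $L(\la,\zeta)\cong\G(L(\nu))$ by \eqref{eq:simple}.

Conversely, suppose that $L(\la,\zeta)\cong\G(L(\nu))$. Let $\chi',\eta',\xi'$ be the forms attached to $\nu$. We have $\eta'\in K\chi'$ by (i), and $P_\xi=P_{\xi'}$ by Proposition \ref{prop:compl}. Hence $\eta\in Q\eta'\subseteq K\chi'$. This orbit is closed and $T$-stable, so it contains $\chi$. Thus $\eta\in K\chi$, and Lemma \ref{lem:orbit}(2) applies. \qed

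\subsection{Proof of Theorem \ref{thm:A}}
By Lemma \ref{lem:O} and Theorem \ref{thm:B}(i), $\G(L)$ has finite length over $\fk$, and the non-vanishing criterion holds. Assume that $\G(L)\ne0$, so that $\chi$ is compatible with $\zeta$. We identify $\Psi(\G L)$ with $\Gamma'(FL)$ by Proposition \ref{prop:key}.

Put $N:=F(L)^\circ$. By Proposition \ref{prop:F} and the left exactness of $X\mapsto X^\circ$, this $\fs$-module has finite length, with highest weight composition factors. It is semisimple over $\mf t$, and $\fa\cap\rad\fk$ maps to the center of $\fs$. So $N$ satisfies the standing hypotheses of Lemma \ref{lem:red}.

Let $\Sigma$ be a non-zero $\g$-submodule of $\G(L)$. By \eqref{eq:circ}, $X:=\Psi(\Sigma)^\circ$ is a non-zero submodule of $\Gamma_{\zeta_\chi}(N)$. We claim that $\Sigma=\G(L)$ whenever condition (a) or (b) of Lemma \ref{lem:red} holds.

Indeed, the lemma gives $N_1\subseteq N$ with $0\ne\Gamma_{\zeta_\chi}(N_1)\subseteq X$. By Lemma \ref{lem:ind}(1) and Proposition \ref{prop:F}(1) for $\fk$, we have $\I(N_1)=F(M_1)$ for a non-zero $\fk$-submodule $M_1\subseteq L$. Then
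\[
\Psi(\G M_1)=\Gamma'(\I N_1)=\I(\Gamma_{\zeta_\chi}N_1)\subseteq\Psi(\Sigma),
\]
so $\G(M_1)\subseteq\Sigma$. Since $L$ is simple and has finite length over $\fk$, we have $L=EM_1$ for a finite-dimensional $\ad\fk$-submodule $E\subseteq U(\g)$. By \eqref{eq:gen}, $\G(L)=E\,\G(M_1)\subseteq\Sigma$. This proves the claim.

Let $Z\subseteq\widehat\Lambda$ consist of the characters that are trivial on $\Z\Pi_{\chi,\zeta}$. This group need not preserve $\zeta$, but it does preserve $\fp$ and $\psi$. So it acts on $\Gamma'(FL)$, compatibly with its action on $\g$, and it therefore preserves the socle of $\Gamma'(FL)$. The gradings of $N$ by $\fk$-weights and by $\fs$-weights differ only by a shift. Thus (a) holds when $\Sigma$ is the socle of $\G(L)$. This proves (i).

Under (E), $\ov{L(\la)}$ embeds in $\Coind_{\mf h+\fn^-}^\g\C_\la$. By Engel's theorem, every simple submodule of $\G(L(\la))$ contains the unique $\fn^+$-eigenline for $\zeta$. So the socle is $L(\la,\zeta)$, and (ii) follows from (i).

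Finally, the weights of $N$ lie in one coset of $\Z\Phi$. Under the hypothesis of (iii), condition (b) holds, and the claim applies to every $\Sigma$. This proves (iii). \qed

\section{Standard Whittaker Modules and Examples}\label{s:par}

\subsection{Proof of Theorem \ref{thm:C}}
Consider $\wt\g$-modules $M=\bigoplus_cM_c$ whose $H$-eigenspaces lie in $\mc O$, and which have finitely many eigenvalues in each half-plane $\Real c\ge r$. On such modules, $\G(M):=\bigoplus_c\G(M_c)$ is an exact functor to $\wt\g$-modules. If $\wt\g$ is finite dimensional and $M$ has finite length, this agrees with the Backelin functor of $\wt\g$ for the extension of $\zeta$ by zero. Indeed, the spaces $\ov M[I_\zeta^k]$ are then finite dimensional and $H$-stable.

The first isomorphism is obtained as in \cite{CC1,CC3}. Each eigenspace of $\wt M(V)$ is the tensor product of $V$ with a finite-dimensional $\g$-module. So the natural map $\wt M(\G V)\to\G(\wt M(V))$ is bijective by Lemma \ref{lem:O}.

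It follows that $\G(\wt L(V))$ is a quotient of $\wt M(\G V)$, with top eigenspace $\G(V)$. Let $H$ act on $V$ by $c_0$. Let $E_c$ be the component of degree $c_0-c$ in the enveloping algebra of $\bigoplus_{\Real c'>0}\wt\g_{c'}$. The action map $\wt L(V)_c\to\Hom_\C(E_c,V)$ is injective. By Lemma \ref{lem:O}, so is $\G(\wt L(V))_c\to\Hom_\C(E_c,\G V)$. Hence every non-zero submodule of $\G(\wt L(V))$ meets $\G(V)$. This gives the second isomorphism.

For each $r$, the sum of the eigenspaces of $\wt M(V)$ with $\Real c\ge r$ has finite length over $\g$. So $\wt M(V)$ has a finite filtration in which each factor is either simple or has all its eigenvalues in $\Real c<r$. Multiplicities are defined by such filtrations with $r\ll0$; for modules of finite length they are the Jordan--H\"older multiplicities. Under (E) the simple factors are modules $\wt L(\nu)$. By Theorem \ref{thm:A}(ii), $\G(\wt L(\nu))$ is $\wt L(\nu,\zeta)$ or zero. Applying $\G$ therefore gives a filtration of the same kind for $\wt M(\la,\zeta)$. Since $\wt L(X)$ determines its top eigenspace $X$, formula \eqref{eq:mult} follows. \qed

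\subsection{Examples}

\begin{ex}
Let $\g$ be the Schr\"odinger algebra. It is spanned by an $\mf{sl}(2)$-triple $e,h,f$ and a Heisenberg ideal with $[p,q]=z$, where $[e,q]=p$ and $[f,p]=q$. Here $\fn=\C e+\C p$. Suppose that $c:=\la(z)\ne0$. Then $\chi$ is compatible with every $\zeta$, and $\fs=\mf{sl}(2)\oplus\C z$. Taking $g=\exp(-\zeta(p)q/c)$, we find
\[
\zeta_\chi(e)=\zeta(e)-\frac{\zeta(p)^2}{2c},\qquad \rho_\chi(h)=\frac32 .
\]
So $\G(L(\la))=0$ exactly when $2c\,\zeta(e)\ne\zeta(p)^2$ and $\la(h)+\frac32\in\Z_{>0}$. Unlike in the reductive case, the answer depends on the values of $\zeta$ and not only on its support.
\end{ex}

\begin{ex}
Let $\g=W(n)$. Then $\fa\cap\fu=0$, so $\chi=0$ and $\fs=\mf{gl}(n)$. Compatibility means that $\zeta(\fu^+)=0$. The lattice condition of Theorem \ref{thm:A}(iii) always holds, because any set of simple roots of $\mf{gl}(n)$ spans a direct summand of $\Z^n$. So for every $n$, every triangular decomposition and every $\zeta$, the functor $\G$ takes simple modules to simple modules or zero.
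\end{ex}

\begin{ex}\label{ex:takiff}
Let $\g=\mf{sl}(2)\otimes\C[\varepsilon]/(\varepsilon^2)$, with $\la(h\varepsilon)=0$ and $\zeta(e\varepsilon)\ne0$. Then $\chi=0\ne\eta$. By Theorem \ref{thm:B}(iii), $L(\la,\zeta)$ is not the image of any simple module. The Verma module $M$ of highest weight $\la$ satisfies $(e\varepsilon)M\subseteq(f\varepsilon)M$. Hence $(e\varepsilon)^k\ov M\subseteq(f\varepsilon)^k\ov M$, and these spaces have zero intersection. So $\ov M[I_\zeta]=0$.
\end{ex}

\begin{ex}\label{ex:osp}
Let $\mf{osp}(1|2)$ act on $L=\C[t]$, with odd root vectors $\partial=d/dt$ and $t$. For $\zeta(\partial^2)=1$ we have $\G(L)=\C[t]e^t\oplus\C[t]e^{-t}$, and the parity operator exchanges the two summands. So $\G(L)$ has an odd automorphism. The module $L\boxtimes L$ over $\mf{osp}(1|2)\oplus\mf{osp}(1|2)$ is a simple highest weight module. Its image $\G(L)\boxtimes\G(L)$ has a non-scalar even endomorphism, and hence is not simple.
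\end{ex}

\begin{thebibliography}{CC3}

\bibitem[B]{B} E.~Backelin, \emph{Representation of the category $\mc O$ in Whittaker categories}, Internat. Math. Res. Notices (1997), 153--172.

\bibitem[BM]{BM} P.~Batra and V.~Mazorchuk, \emph{Blocks and modules for Whittaker pairs}, J. Pure Appl. Algebra \textbf{215} (2011); arXiv:0910.3540.

\bibitem[Be]{Be} Y.~Benoist, \emph{Modules simples sur une alg\`ebre de Lie nilpotente contenant un vecteur propre pour une sous-alg\`ebre}, Ann. Sci. \'Ecole Norm. Sup. \textbf{23} (1990).

\bibitem[BG]{BG} J.~Bernstein and S.~Gelfand, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. \textbf{41} (1980), 245--285.

\bibitem[CT]{CT} M.~Chaffe and L.~Topley, \emph{Category $\mc O$ for truncated current Lie algebras}, Canad. J. Math. \textbf{76} (2024).

\bibitem[CSS]{CSS} P.~Chakraborty, Y.~Shen and B.~Shu, \emph{Whittaker category and finite $W$-superalgebras for Cartan type Lie superalgebras}, arXiv:2606.06913.

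\bibitem[Ch]{Ch} C.-W.~Chen, \emph{Whittaker modules for classical Lie superalgebras}, Comm. Math. Phys. \textbf{388} (2021); arXiv:2101.08107.

\bibitem[CC1]{CC1} C.-W.~Chen and S.-J.~Cheng, \emph{Whittaker categories of quasi-reductive Lie superalgebras and quantum symmetric pairs}, arXiv:2208.08778.

\bibitem[CC2]{CC2} C.-W.~Chen and S.-J.~Cheng, \emph{Whittaker categories of quasi-reductive Lie superalgebras and principal finite $W$-superalgebras}, arXiv:2305.05550.

\bibitem[CC3]{CC3} C.-W.~Chen and S.-J.~Cheng, \emph{Whittaker modules and representations of finite $W$-algebras of queer Lie superalgebras}, arXiv:2512.24030.

\bibitem[dC]{dC} F.~du Cloux, \emph{Extensions entre repr\'esentations unitaires irr\'eductibles des groupes de Lie nilpotents}, Ast\'erisque \textbf{124--125} (1985).

\bibitem[Co]{Co} N.~Conze, \emph{Espace des id\'eaux primitifs de l'alg\`ebre enveloppante d'une alg\`ebre de Lie nilpotente}, J. Algebra \textbf{34} (1975), 444--450.

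\bibitem[Di]{Di} J.~Dixmier, \emph{Enveloping algebras}, Grad. Stud. Math. \textbf{11}, Amer. Math. Soc., 1996.

\bibitem[Du]{Du} M.~Duflo, \emph{Sur les extensions des repr\'esentations irr\'eductibles des groupes de Lie nilpotents}, Ann. Sci. \'Ecole Norm. Sup. \textbf{5} (1972), 71--120.

\bibitem[Ko]{Ko} B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978), 101--184.

\bibitem[MR]{MR} J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian rings}, Grad. Stud. Math. \textbf{30}, Amer. Math. Soc., 2001.

\bibitem[Mc]{Mc} E.~McDowell, \emph{On modules induced from Whittaker modules}, J. Algebra \textbf{96} (1985), 161--177.

\bibitem[MS]{MS} D.~Mili\v{c}i\'c and W.~Soergel, \emph{The composition series of modules induced from Whittaker modules}, Comment. Math. Helv. \textbf{72} (1997), 503--520.

\bibitem[So]{So} W.~Soergel, \emph{Kategorie $\mc O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. \textbf{3} (1990), 421--445.

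\bibitem[Sr]{Sr} R.~Sridharan, \emph{Filtered algebras and representations of Lie algebras}, Trans. Amer. Math. Soc. \textbf{100} (1961), 530--550.

\bibitem[Xi]{Xi} L.~Xia, \emph{Whittaker modules and hyperbolic Toda lattices}, arXiv:2401.00680.

\bibitem[ZC]{ZC} X.~Zhang and Y.~Cheng, \emph{Whittaker modules for the Schr\"odinger algebra}, arXiv:1311.2118.

\end{thebibliography}

\end{document}
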